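\documentclass[11pt]{article}
\renewcommand{\baselinestretch}{1.2}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{rems}{Remarks}
\newtheorem*{exs}{Examples}
\newenvironment{remarks}{\begin{rems}\begin{enumerate}}{\end{enumerate}\end{rems}}
\newenvironment{examples}{\begin{exs}\begin{enumerate}}{\end{enumerate}\end{exs}}

\newcommand{\comps}{{\mathbb C}}
\newcommand{\free}{{\mathbb F}}
\newcommand{\Tensor}{\hat{\otimes}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\cb}{{\mathrm{cb}}}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\CB}{{\mathcal{CB}}}
\newcommand{\VN}{\operatorname{VN}}
\newcommand{\tr}{\operatorname{tr}}
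\newcommand{\m}{\boldsymbol{m}}

\title{An explicit approximate diagonal for the Fourier algebra \\
in the $\cb$-multiplier norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Forrest, Runde, and Spronk proved that $A_{\cb}(G)$, the completion of the Fourier
algebra in the $\cb$-multiplier norm, is operator amenable for every weakly amenable,
discrete group $G$ with a residually finite-dimensional full $C^\ast$-algebra. We give a
one-page proof: if $(u_\alpha)_\alpha$ is a bounded approximate identity of finitely
supported functions, then the tensors $\sum_x u_\alpha(x)^2\,\delta_x\otimes\delta_x$ form a
bounded approximate diagonal. In place of residual finite-dimensionality, the argument
needs only that the finite-dimensional unitary representations separate the points of $G$.
It also yields operator biprojectivity, and it extends to weakly amenable groups with
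Kirchberg's factorization property.
\end{abstract}

\section*{Introduction}

Whether a locally compact group $G$ is amenable can be read off from P.\ Eymard's Fourier
algebra $A(G)$ (\cite{Eym}) in two ways. By a theorem of H.\ Leptin, amenability amounts to
the existence of a bounded approximate identity in $A(G)$ (\cite{Lep}), and by a theorem of
Z.-J.\ Ruan, it amounts to the operator amenability of $A(G)$ (\cite{Rua}). Both properties
become less restrictive if $A(G)$ is replaced by its completion $A_{\cb}(G)$ in the
$\cb$-multiplier norm. The first then defines the weakly amenable groups, which include the
free group $\free_2$ (\cite{dCH}). As for the second, B.\ E.\ Forrest, V.\ Runde, and
N.\ Spronk established it for all weakly amenable, discrete $G$ for which $C^\ast(G)$ is
residually finite-dimensional (\cite[Theorem 2.7]{FRS}). J.\ Crann and Z.\ Tanko later showed
that, for non-discrete groups, weak amenability alone is not enough (\cite{CT}).
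\par
The proof in \cite{FRS}, the only earlier one we know of, passes through three other
algebras. Ruan's theorem is applied to the Fourier algebra of the almost periodic
compactification of $G$. By $w^\ast$-density, this makes the Fourier--Stieltjes algebra $B(G)$
operator Connes-amenable (\cite[Theorem 4.6]{RS}), and a second density argument does the
same for the algebra of all $\cb$-multipliers. After a reduction to pseudo-unital modules, a
derivation on $A_{\cb}(G)$ is then extended to that algebra. Finally, the extension has to be
shown to be completely bounded and $w^\ast$-continuous, and the module to be normal.
\par
In this note, we stay inside $A_{\cb}(G)$ and derive the theorem from the inequality
\begin{equation} \label{main}
  \Bigl\| \sum_{x \in G} u(x)^2 \, \delta_x \otimes \delta_x
  \Bigr\|_{A_{\cb}(G) \Tensor A_{\cb}(G)} \leq \| u \|_{\cb}^2
\end{equation}
for finitely supported functions $u$. To prove it, we factor the kernel
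$u(x)u(y)\chi(xy^{-1})$, where $\chi$ is the normalized character of a finite-dimensional
unitary representation, and then raise $\chi$ to high powers. No compactification, dual Banach
algebra, or extension of derivations is involved, and neither is the operator amenability of any
other algebra. The proof consists of Lemma \ref{charlem} and Theorem \ref{mainthm}; the
material after them is supplementary.
\par
The ingredients are familiar. The idea that finite-dimensional representations supply the
amenability is that of \cite{RS} and \cite{FRS}. Its use for maximally almost periodic groups,
and its connection with the factorization property, appear for subalgebras of $B(G)$ in recent
work of Runde, Spronk, and M.\ Wiersma (\cite[Section 4]{RSW}). For amenable $G$, it is standard
to build an approximate diagonal for $A(G)$ by cutting down an approximate indicator of the
diagonal subgroup (\cite{Rua}, \cite{ARS}, and \cite[Lemma 3.4]{IS}). That construction relies on
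the identity $A(G) \Tensor A(G) = A(G \times G)$, which we replace by a direct matrix estimate
based on Fell's absorption principle. Making traces small by means of tensor powers is a
well-known device in the study of the factorization property (see \cite{Kir}). Our contribution
is the inequality (\ref{main}) and the resulting direct proof.

\section{Preliminaries}

For operator spaces, we use the conventions of \cite{ER}. From now on, $G$ is a discrete group
with left regular representation $\lambda$ and group von Neumann algebra $\VN(G)$. We write
$\delta_x$ for the indicator function of $\{ x \}$ and $c_{00}(G)$ for the linear span of these
functions. The \emph{normalized} trace on $M_d$ is denoted by $\tr$.
\par
The Fourier algebra $A(G)$ is the predual of $\VN(G)$, viewed as an algebra of functions through
$f(x) = \langle \lambda(x), f \rangle$; it contains $c_{00}(G)$ as a dense subspace. Letting $A(G)$
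act on itself by multiplication embeds it contractively into $\CB(A(G))$. Its closure there is
$A_{\cb}(G)$, with norm $\| \cdot \|_{\cb}$. This is a commutative, completely contractive Banach
algebra of functions on $G$, in which $c_{00}(G)$ is again dense.
\par
We need three facts about matrix norms, each of which comes straight from the relevant
definition (\cite[Sections 3.2 and 7.1]{ER}).
\begin{enumerate}
\item[(N1)] The elements of $M_n(A(G))$ are the functions $F \colon G \to M_n$ of the form
$F(x) = \Phi(\lambda(x))$ for a normal linear map $\Phi \colon \VN(G) \to M_n$, and
$\| F \| = \| \Phi \|_{\cb}$.
\item[(N2)] The norm of $[a_{j,k}] \in M_d(A_{\cb}(G))$ is the $\cb$-norm of the map
$f \mapsto [a_{j,k} f]$ from $A(G)$ to $M_d(A(G))$.
\item[(N3)] If $E$ is an operator space, $a, b \in M_d(E)$, and $\xi \in \comps^d \otimes \comps^d$
is a unit vector, then $\xi^\ast (a \otimes b) \xi$ has norm at most $\| a \| \| b \|$ in the
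operator space projective tensor product $E \Tensor E$. Here, $a \otimes b$ is the matrix with
entry $a_{j,k} \otimes b_{p,q}$ in row $(j,p)$ and column $(k,q)$.
\end{enumerate}

\begin{definition}
We call $G$ \emph{weakly amenable} if there is a bounded approximate identity in $A_{\cb}(G)$,
and \emph{maximally almost periodic} if any two distinct points of $G$ have distinct images
under some finite-dimensional unitary representation.
\end{definition}

\begin{remarks}
\item By density, a bounded approximate identity for $A_{\cb}(G)$, if there is one, can be
chosen in $c_{00}(G)$.
\item Suppose that $C^\ast(G)$ is residually finite-dimensional, i.e., that it has a separating
family of irreducible $^\ast$-representations of finite dimension. Then $G$ is maximally almost
periodic: it is a subgroup of the unitary group of $C^\ast(G)$, so we need only restrict these
representations to $G$.
\end{remarks}

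\begin{definition}
A completely contractive Banach algebra $\A$ is \emph{operator amenable} if the following holds.
Whenever $E$ is an operator space and an $\A$-bimodule with completely bounded module actions,
and $D \colon \A \to E^\ast$ is a completely bounded derivation, there is $\psi \in E^\ast$ with
$Da = a \cdot \psi - \psi \cdot a$ for all $a \in \A$.
\end{definition}

As usual, $\A$ acts on $\A \Tensor \A$ by $a \cdot (b \otimes c) = ab \otimes c$ and
$(b \otimes c) \cdot a = b \otimes ca$, and $\Delta(b \otimes c) = bc$. The next statement is a
special case of the standard criterion by approximate diagonals, due to B.\ E.\ Johnson
(\cite{Joh}) and, for operator spaces, to Ruan (\cite[Proposition 2.4]{Rua}). We include a proof
only to keep this note self-contained.

\begin{proposition} \label{crit}
Let $\A$ be a commutative, completely contractive Banach algebra, and let $(\m_\alpha)_\alpha$ be
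a bounded net in $\A \Tensor \A$ such that
\[
  a \cdot \m_\alpha = \m_\alpha \cdot a \quad\text{and}\quad a \Delta \m_\alpha \to a
  \qquad (a \in \A).
\]
Then $\A$ is operator amenable.
\end{proposition}
\begin{proof}
Let $D \colon \A \to E^\ast$ be a completely bounded derivation. Put $v_\alpha := \Delta \m_\alpha$,
and let $\phi_\alpha$ be the image of $\m_\alpha$ under the bounded map
$\A \Tensor \A \to E^\ast$ given by $b \otimes c \mapsto b \cdot Dc$. Applying this map to
$a \cdot \m_\alpha = \m_\alpha \cdot a$ gives
$a \cdot \phi_\alpha - \phi_\alpha \cdot a = v_\alpha \cdot Da$. With $1$ acting as the identity
on $E^\ast$, define the bounded net
$\psi_\alpha := (2 - v_\alpha) \cdot \phi_\alpha - (1 - v_\alpha) \cdot Dv_\alpha$. Since
$(Dv_\alpha) \cdot a = (1 - v_\alpha) \cdot Da - D(a - av_\alpha)$ and
$(2 - v_\alpha)v_\alpha + (1 - v_\alpha)^2 = 1$, we have
\[
  a \cdot \psi_\alpha - \psi_\alpha \cdot a
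  = Da - (a - av_\alpha) \cdot Dv_\alpha - (1 - v_\alpha) \cdot D(a - av_\alpha) \to Da
  \qquad (a \in \A).
\]
Hence any $w^\ast$-cluster point of $(\psi_\alpha)_\alpha$ implements $D$.
\end{proof}

\section{Operator amenability of $A_{\cb}(G)$ for maximally almost periodic $G$}

One lemma is all the preparation we need.

\begin{lemma} \label{charlem}
Let $G$ be a discrete group, let $u \in c_{00}(G)$, and let $\pi \colon G \to M_d$ be a unitary
representation. Then
\begin{equation} \label{chareq}
  \Bigl\| \sum_{x,y \in G} u(x) u(y) \tr(\pi(x)\pi(y)^\ast) \, \delta_x \otimes \delta_y
  \Bigr\|_{A_{\cb}(G) \Tensor A_{\cb}(G)} \leq \| u \|_{\cb}^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\pi_{j,k}$ be the coefficient functions of $\pi$, and consider the matrices
$a := [u \pi_{j,k}]$ and $b := [u \overline{\pi_{j,k}}]$ in $M_d(A_{\cb}(G))$. The tensor in
(\ref{chareq}) equals
\[
  \frac{1}{d} \sum_{j,k=1}^d u \pi_{j,k} \otimes u \overline{\pi_{j,k}}
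  = \xi^\ast (a \otimes b) \xi,
  \qquad\text{where}\quad \xi := \frac{1}{\sqrt{d}} \sum_{j=1}^d e_j \otimes e_j .
\]
By (N3), it is enough to show that $\| a \|, \| b \| \leq \| u \|_{\cb}$. As the entrywise
conjugate of $\pi$ is also a unitary representation, we need only treat $a$.
\par
Define a unitary $W$ on $\ell^2(G) \otimes \comps^d$ by
$W(\delta_y \otimes \eta) := \delta_y \otimes \pi(y)\eta$. Then
$W(\lambda(x) \otimes 1)W^\ast = \lambda(x) \otimes \pi(x)$ for $x \in G$, so that
$\Gamma(T) := W(T \otimes 1)W^\ast$ is a normal complete contraction from $\VN(G)$ into
$\VN(G) \otimes M_d$. Let $F \in M_n(A(G))$, and let $\Phi$ correspond to $uF$ as in (N1). The
$n$-th amplification of $f \mapsto [u\pi_{j,k}f]$ sends $F$ to the function
\[
  x \mapsto u(x)F(x) \otimes \pi(x) = (\Phi \otimes \id_{M_d})(\Gamma(\lambda(x))).
\]
By (N1), its norm is at most $\| \Phi \|_{\cb} = \| uF \| \leq \| u \|_{\cb} \| F \|$. By (N2),
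this means that $\| a \| \leq \| u \|_{\cb}$.
\end{proof}

The following theorem contains \cite[Theorem 2.7]{FRS}.

\begin{theorem} \label{mainthm}
The algebra $A_{\cb}(G)$ is operator amenable for every weakly amenable, maximally almost
periodic, discrete group $G$. In particular, this is so for every weakly amenable, discrete group
whose full $C^\ast$-algebra is residually finite-dimensional.
\end{theorem}
\begin{proof}
We first prove (\ref{main}). Let $u \in c_{00}(G)$ have support $S$. By forming a finite direct
sum, we find a finite-dimensional unitary representation $\pi$ that is injective on $S$ and
contains the trivial representation. For distinct $x, y \in S$, the unitary $\pi(x)\pi(y)^\ast$
has $1$ as an eigenvalue, but is not the identity. The mean of its eigenvalues thus satisfies
$| \tr(\pi(x)\pi(y)^\ast) | < 1$. Lemma \ref{charlem}, applied to $\pi^{\otimes n}$, shows that
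\[
  \Bigl\| \sum_{x,y \in S} u(x) u(y) \bigl( \tr(\pi(x)\pi(y)^\ast) \bigr)^n \,
  \delta_x \otimes \delta_y \Bigr\| \leq \| u \|_{\cb}^2 \qquad (n \geq 1).
\]
The sum is finite, so letting $n \to \infty$ yields (\ref{main}).
\par
Now let $(u_\alpha)_\alpha$ be an approximate identity for $A_{\cb}(G)$ that lies in $c_{00}(G)$
and is bounded by $C$, and set
\[
  \m_\alpha := \sum_{x \in G} u_\alpha(x)^2 \, \delta_x \otimes \delta_x .
\]
By (\ref{main}), we have $\| \m_\alpha \| \leq C^2$. Moreover, for $f \in A_{\cb}(G)$,
\[
  f \cdot \m_\alpha = \sum_{x \in G} f(x) u_\alpha(x)^2 \, \delta_x \otimes \delta_x
  = \m_\alpha \cdot f
\]
and
\[
  \| f - f \Delta \m_\alpha \|_{\cb} = \| f - f u_\alpha^2 \|_{\cb}
  \leq (1 + C) \| f - f u_\alpha \|_{\cb} \to 0 .
\]
Proposition \ref{crit} completes the proof.
\end{proof}

\begin{examples}
\item Residually finite groups are maximally almost periodic. So, to see that $A_{\cb}(\free_2)$ is
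operator amenable, it suffices to know that $\free_2$ is residually finite and weakly amenable
(\cite[Corollary 3.9]{dCH}). No information on $C^\ast(\free_2)$ is required.
\item The group $\free_2 \times \free_2$ is also residually finite and weakly amenable (\cite{CH}),
so Theorem \ref{mainthm} applies to it. It does not satisfy the hypotheses of
\cite[Theorem 2.7]{FRS}: the residual finite-dimensionality of $C^\ast(\free_2 \times \free_2)$ is
equivalent to Connes' embedding conjecture (see \cite{Oza}), which was refuted in \cite{JNVWY}.
\end{examples}

Recall that $\A$ is \emph{operator biprojective} if there is a completely bounded $\A$-bimodule
homomorphism $\rho \colon \A \to \A \Tensor \A$ with $\Delta \circ \rho = \id_\A$. In
\cite[Corollary 2.11]{FRS}, this property is deduced from operator amenability by a compactness
argument. With our diagonal, $\rho$ can simply be written down.

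\begin{corollary} \label{bipro}
For $G$ as in Theorem \ref{mainthm}, the algebra $A_{\cb}(G)$ is operator biprojective.
\end{corollary}
\begin{proof}
The maps $f \mapsto f \cdot \m_\alpha$ have $\cb$-norm at most $C^2$. Since $u_\alpha \to 1$
pointwise, they converge at each $f \in c_{00}(G)$ to
$\rho(f) := \sum_x f(x) \, \delta_x \otimes \delta_x$. Hence $\rho$ extends to $A_{\cb}(G)$ with
$\| \rho \|_{\cb} \leq C^2$. It is a bimodule homomorphism and a right inverse of $\Delta$ on
$c_{00}(G)$, and thus, by continuity, on $A_{\cb}(G)$.
\end{proof}

\section{Groups with the factorization property: an extension}

Lemma \ref{charlem} remains true for compressions of representations, and this enlarges the class
of groups at little cost.
\par
Let $\tau$ be the canonical trace on $C^\ast(G)$, so that $\tau(x) = \delta_e(x)$ for $x \in G$.
We use Kirchberg's \emph{factorization property} (\cite{Kir}) in the following form (see
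\cite[Theorem 6.2.7 and Section 6.4]{BO}): there is a net of unital, completely positive maps
$\theta_i \colon C^\ast(G) \to M_{d_i}$ such that
\[
  \tr(\theta_i(a)) \to \tau(a) \quad\text{and}\quad
  \| \theta_i(ab) - \theta_i(a)\theta_i(b) \|_2 \to 0 \qquad (a,b \in C^\ast(G)),
\]
where $\| T \|_2 := \tr(T^\ast T)^{1/2}$. All amenable and all maximally almost periodic discrete
groups have this property.

\begin{theorem} \label{fpthm}
If $G$ is a weakly amenable, discrete group with the factorization property, then $A_{\cb}(G)$ is
operator amenable and operator biprojective.
\end{theorem}
\begin{proof}
Let $\theta \colon C^\ast(G) \to M_d$ be unital and completely positive. By Stinespring's theorem,
there are a unitary representation $\pi$ of $G$ on a Hilbert space $\mathfrak H$ and an isometry
$V \colon \comps^d \to \mathfrak H$ with $\theta(x) = V^\ast \pi(x) V$ for $x \in G$. Passing to the
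conjugate Hilbert space, we see that the entrywise conjugate of $\theta|_G$ has the same form.
Define $W$ on $\ell^2(G) \otimes \mathfrak H$ as before. Then
\[
  \Gamma(T) := (1 \otimes V^\ast) W (T \otimes 1) W^\ast (1 \otimes V) \qquad (T \in \VN(G))
\]
is a normal complete contraction with $\Gamma(\lambda(x)) = \lambda(x) \otimes \theta(x)$, and hence
with range in $\VN(G) \otimes M_d$. With this $\Gamma$, the proof of Lemma \ref{charlem} gives
(\ref{chareq}) with $\theta$ in place of $\pi$.
\par
Apply this to the maps $\theta_i$. As $| \tr T | \leq \| T \|_2$ and
$\theta_i(y)^\ast = \theta_i(y^{-1})$, we have
\[
  \tr(\theta_i(x)\theta_i(y)^\ast) \to \tau(xy^{-1}) = \delta_x(y) \qquad (x,y \in G),
\]
so that (\ref{main}) follows in the limit. The remainder of the proof of Theorem \ref{mainthm} and
the proof of Corollary \ref{bipro} use only (\ref{main}) and weak amenability.
\end{proof}

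\begin{remark}
We do not know whether the factorization property can be dropped from Theorem \ref{fpthm}. This
is the discrete case of a question raised in \cite{FRS}.
\end{remark}

\renewcommand{\baselinestretch}{1.0}
\end{document}
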